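# Regularity for almost all times and eventual boundedness in the three-dimensional memristor drift–diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdana, Jüngel and Zamponi constructed global weak solutions of the three-species memristor model. In three dimensions these solutions have very low regularity, and under an applied voltage their free energy bound grows exponentially in time. Under the same hypotheses, we show that in three dimensions the solution is a bounded strong solution outside a closed null set of times. Under a mild condition on the contacts, the free energy is bounded uniformly in time for every applied voltage. If either the voltage or the vacancy mass is small, the solution is eventually regular and uniformly bounded, however large the initial data. For small voltage it converges exponentially to a steady state. We also prove the fast-relaxation limit in every dimension. The main tool is a new estimate: the free energy dissipation controls the densities in weak $L^3$, up to the boundary.

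## 1. Setting and results

### 1.1 The model

Let $c=(c_1,c_2,c_3)=(n,p,D)$ be the electron, hole and vacancy densities. Put $(z_i)=(-1,1,1)$ and $(\varepsilon_i)=(\varepsilon,\varepsilon,1)$. The system of [JJZ] is
$$\varepsilon_i\partial_tc_i=\operatorname{div}F_i,\qquad F_i=\nabla c_i+z_ic_i\nabla V,\qquad -\lambda^2\Delta V=\sum_i z_ic_i-A,\qquad c(0)=c^{\rm in}.$$
The boundary conditions are $(n,p,V)=(\bar n,\bar p,\bar V)$ on $\Gamma_D$, zero normal components of $F_1,F_2,\nabla V$ on $\Gamma_N$, and zero normal component of $F_3$ on all of $\partial\Omega$.

We use the hypotheses of [JJZ].

- **(A1)** $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain. The set $\Gamma_D\subset\partial\Omega$ is closed and has positive surface measure, and $\Gamma_N=\partial\Omega\setminus\Gamma_D$.
- **(A2)** $\varepsilon,\lambda>0$ and $A\in L^\infty(\Omega)$.
- **(A3)** $\log\bar n,\log\bar p,\bar V\in W^{1,\infty}(\Omega)$. This is the condition of [JJZ] together with finiteness of their constant $\Lambda_\varepsilon$.
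- **(A4)** $0\le c^{\rm in}_i\in L^2(\Omega)$, and $m:=\int c_3^{\rm in}>0$. (The case $m=0$ is the classical two-species model.)

Write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm and $Q_T=\Omega\times(0,T)$. Let $X_1=X_2=H^1_D$ be the space of $H^1$ functions with zero trace on $\Gamma_D$, and let $X_3=H^1$. Put
$$\bar c=(\bar n,\bar p,e^{-\bar V}),\qquad b_i=\log\bar c_i+z_i\bar V,\qquad \beta=\max_i\|\nabla b_i\|_\infty .$$
Then $b_3=0$. The *bias* $\beta$ measures the applied voltage.

Constants $C$ depend only on $\Omega,\Gamma_D,\varepsilon,\lambda,m$ and upper bounds for the norms in (A2) and (A3). **They do not otherwise depend on the initial data.** Except in §7.3, only an upper bound for $m$ matters. Subscripts, as in $C_R$, indicate further dependence.

A *configuration* is a pair $(c,V)$ with $c_i\ge0$, $c_i\log c_i\in L^1$, $V-\bar V\in H^1_D$ and
$$\lambda^2\int\nabla V\cdot\nabla\zeta=\int\Big(\sum_iz_ic_i-A\Big)\zeta\qquad\text{for all }\zeta\in H^1_D\cap L^\infty.\tag{1}$$
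The potential is determined by $c$. The free energy is
$$H=\sum_i\int c_i\Big(\log\frac{c_i}{\bar c_i}-1\Big)+\frac{\lambda^2}2\int|\nabla(V-\bar V)|^2 .$$
Let $H_{\min}$ be its infimum over configurations with $\int D=m$.

A *state* is a configuration with $\log(1+c_i)-\log(1+\bar c_i)\in X_i$ for all $i$. For a state we set $\nabla c_i=(1+c_i)\nabla\log(1+c_i)$. This defines $F_i$, which vanishes a.e. on $\{c_i=0\}$. With $0/0=0$, the dissipation $I$ is defined by
$$G_i=F_i/\sqrt{c_i},\qquad I_i=\|G_i\|_2^2,\qquad I=I_1+I_2+I_3 .$$
If $I<\infty$, approximation by $\sqrt{c_i+\delta}$ shows that $\sqrt{c_i}\in W^{1,1}$ and $2\nabla\sqrt{c_i}=G_i-z_i\sqrt{c_i}\,\nabla V$.

A *global weak solution* is a curve of configurations, weakly continuous in $L^1\times H^1$, with the following properties. It is a state for a.e. $t$, it has $c(0)=c^{\rm in}$, $H\in L^\infty_{\rm loc}[0,\infty)$ and $I\in L^1_{\rm loc}[0,\infty)$, and
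$$\varepsilon_i\int\big(c_i(t)-c_i(s)\big)\phi=-\int_s^t\!\!\int F_i\cdot\nabla\phi\qquad\text{for all Lipschitz }\phi\in X_i.\tag{2}$$
Such a solution has the regularity stated in the main theorem of [JJZ], and $\int D(t)=m$.

A solution is *strong* on a compact interval $J$ if $c_i\in C(J;L^2)$, $c_i-\bar c_i\in L^2(J;X_i)$, $F_i\in L^2(\Omega\times J)$, and (2) holds on $J$ for all $\phi\in X_i$.

### 1.2 Best previously known results

**Three dimensions.** Global weak solutions exist in every dimension [JJZ]. They satisfy $\sqrt{c_i}\in L^2(0,T;W^{1,1})$, and for $\beta\ne0$ their energy bound is exponential in $T$. This is still the three-dimensional result reported for this model in the review [J]. For a Robin condition on $V$, see [BFPR]. Boundedness in three dimensions is known for modified models with superlinear diffusion, assuming $W^{1,r}$ elliptic regularity with $r>3$ [JV, HJP].

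**Two dimensions.** Boundedness, and the fast-relaxation limit for $\beta=0$, are proved in [JJZ]. As noted in [JN], the time-uniform bound stated there depends on the $L\log L$ norms of the densities. Jüngel and Nguyen [JN] prove uniqueness, and time-uniform bounds when the bias is integrable in time. They also prove convergence to a steady state when the bias is below a threshold that depends on the initial energy. They allow recombination and time-dependent boundary data, which we do not.

**Related Nernst–Planck systems.** In smooth three-dimensional domains, global regularity is known near equilibrium [CIL1]. For large data it is known for two species or equal diffusivities with Dirichlet data for all species [CIL2], and for two species with a Robin condition on $V$ [L]. Exponential decay for equilibrium boundary data is studied in [AL, Ab].

### 1.3 New results

Some statements use one more assumption.

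- **(A5)** Either $\beta\le\beta_0$, where $\beta_0(\Omega,\Gamma_D)>0$ is given by Proposition 6, or the contacts are *thick*: for some $\theta>0$, $\mathcal H^{d-1}(\Gamma_D\cap B_r(x))\ge\theta r^{d-1}$ for all $x\in\Gamma_D$ and $0<r\le1$.

Finite unions of Lipschitz patches are thick. For them (A5) places no restriction on the bias.

**Theorem 1.** *Let $d\le3$ and assume (A1)–(A4). The approximation scheme of [JJZ] yields a global weak solution with the following properties.*

**(a) Regularity for almost all times.** *There is a closed null set $S\subset[0,\infty)$, with $0\notin S$, such that the solution is strong on every compact interval $J$ disjoint from $S$. It is bounded on $\Omega\times J$ if $0\notin J$ or $c^{\rm in}\in L^\infty$. Two strong solutions with the same initial value coincide.*

**(b) Time-uniform energy bound.** *Under (A5), for all $t\ge0$,*
$$H(t)+\int_t^{t+1}I\le C\big(1+(H(0)-t)_+\big).$$

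**(c) Eventual regularity for large data.** *There are constants $\beta_*,m_*>0$ with the following property. Suppose that $\beta\le\beta_*$, or that (A5) holds and $m\le m_*$. Then, for some $T_*\le C(1+|H(0)|)$,*
$$S\subset[0,T_*),\qquad \sup_{t\ge T_*}\|c(t)\|_\infty\le C .$$
*If $\beta\le\beta_*$, then $c(t)$ converges exponentially in $L^2$ to a bounded steady state, which depends on $c^{\rm in}$ only through $m$.*

**(d) Global regularity.** *For every $R$ there is $\delta_R>0$ with the following property. Let $\|c^{\rm in}\|_2\le R$. Suppose that $\beta+H(0)-H_{\min}\le\delta_R$, or that (A5) holds and $m\le\delta_R$. Then $S=\emptyset$ and $\sup_{t\ge1}\|c(t)\|_\infty<\infty$.*

**(e) Two dimensions.** *Let $d=2$. Assume (A5) and, as in [JJZ, JN], Gröger's estimate [G]: $\|\nabla V\|_r\le C(1+\|c\|_{2r/(r+2)})$ for some $r>2$. Then the conclusion of (d) holds for all initial data.*

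**Theorem 2.** *Let $d\ge1$ and assume (A1)–(A4).*

**(a)** *There is a global weak solution that satisfies, for $s=0$ and all $t\ge 0$,*
$$H(t)+\sum_i\frac1{\varepsilon_i}\int_s^t\Big(I_i-\int F_i\cdot\nabla b_i\Big)\le H(s).\tag{3}$$
*Under (A5), it satisfies $H(t)+\int_0^tI\le C(1+|H(0)|+t)$.*

**(b) Fast-relaxation limit.** *Let $\beta=0$, and let $(c^\varepsilon,V^\varepsilon)$ be weak solutions with fixed data that satisfy (3) for $s=0$. Along a subsequence $\varepsilon\to0$, for every $T$,*
$$c^\varepsilon\to c^0\ \text{ and }\ F_3^\varepsilon\rightharpoonup F_3^0\ \text{ in }L^1(Q_T),\qquad V^\varepsilon\to V^0\ \text{ in }L^r(0,T;W^{1,r}).$$
*Here $1\le r<2$, and $r=2$ is allowed if $d\le3$. The limit satisfies $n^0=e^{b_1+V^0}$, $p^0=e^{b_2-V^0}$, equation (1), and (2) for $i=3$. Thus it solves the reduced model of [JJZ].*

Theorem 1(a)–(d) needs no elliptic regularity hypothesis. We do not prove that $S$ is empty for all three-dimensional data, nor uniqueness in the class of weak solutions.

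The main new ingredients are Propositions 5 and 6. The passage from a dissipation estimate to intervals of regularity follows Leray's strategy for the Navier–Stokes equations [Le]. We also use the classical iterations of De Giorgi, Stampacchia and Moser.

## 2. Preliminaries

For $1\le k\le\infty$ put
$$T_k(r)=\min(r,k),\qquad \ell_k(r)=\int_1^r\frac{d\sigma}{T_k(\sigma)},\qquad g_k(r)=\int_0^r\ell_k .$$
Then $r\log r-r\le g_k(r)\le r^2$, with equality on the left for $r\le k$.

The *$k$-system* of [JJZ] replaces $F_i$ by $F_i^k=\nabla c_i+z_iT_k(c_i)\nabla V$. Define $G_i^k=F_i^k/\sqrt{T_k(c_i)}$, $I_i^k=\|G_i^k\|_2^2$ and $I^k=\sum_i I_i^k$. Define $H^k$ by replacing $c_i\log c_i-c_i$ with $g_k(c_i)$ in $H$. The case $k=\infty$ is the original system. No constant will depend on $k$.

Since $H^k\ge H$, we have
$$\sum_i\|c_i\log c_i\|_1+\|c\|_1+\|V\|_{H^1}^2\le C(C+H^k).\tag{4}$$
For a state, we also have
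$$\nabla\log(1+c_i)=\frac{\sqrt{T_k(c_i)}}{1+c_i}\,G_i^k-z_i\frac{T_k(c_i)}{1+c_i}\,\nabla V.\tag{5}$$

**Lemma 3 (compactness).** *Fix $i$ and let $k_j\to\infty$, where $k_j=\infty$ is allowed.*

*(a) If $(c^j,V^j)$ are states with $H^{k_j}+I_i^{k_j}$ bounded, then $\log(1+c_i^j)$ is bounded in $H^1$ and $c_i^j$ is precompact in $L^1$.*

*(b) Let $(c^j,V^j)$ be curves of configurations on $[0,T]$ that are states for a.e. $t$. Suppose that $\sup_tH^{k_j}+\int_0^TI_i^{k_j}$ is bounded, and that the $i$th equation (2) holds with flux $F_i^{k_j}$ and fixed $\varepsilon_i$. Then, along a subsequence:*

- *$c_i^j(t)\rightharpoonup c_i(t)$ in $L^1$ for every $t$, the limit is weakly continuous, and $c_i^j\to c_i$ in $L^1(Q_T)$;*
- *$V^j\rightharpoonup V$ and $\log(1+c_i^j)\rightharpoonup\log(1+c_i)$ in $L^2(0,T;H^1)$;*
- *$F_i^{k_j}\rightharpoonup F_i$ in $L^1(Q_T)$, and $\int_s^tI_i\le\liminf_j\int_s^tI_i^{k_j}$ for all $s<t$.*

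*Proof.* (a) The $H^1$ bound follows from (4) and (5). Hence a subsequence converges a.e., and (4) gives uniform integrability.

(b) The fluxes are bounded in $L^2(0,T;L^1)$. So $t\mapsto\int c_i^j\phi$ is equicontinuous for each $\phi\in C_c^\infty(\Omega)$. By (4), all $c_i^j(t)$ lie in one weakly compact subset of $L^1$. The Arzelà–Ascoli theorem gives weak convergence for every $t$ to a weakly continuous limit.

For strong convergence we argue in the spirit of [RS]. By (a), for every $R$ and a.e. $t$,
$$\|c_i^j(t)-c_i(t)\|_1\,\mathbf 1_{\{I_i^{k_j}(t)\le R\}}\to0 .$$
The times where $I_i^{k_j}>R$ have measure $O(1/R)$, uniformly in $j$. Hence $c_i^j\to c_i$ in $L^1(Q_T)$, and a.e. along a subsequence. It follows that $T_{k_j}(c_i^j)^{1/2}\to\sqrt{c_i}$ in $L^2(Q_T)$.

Extract weak limits $V^j\rightharpoonup V$ in $L^2(0,T;H^1)$ and $G_i^{k_j}\rightharpoonup\Gamma$ in $L^2(Q_T)$. The coefficients in (5) are bounded and converge a.e. Passing to the limit in (5) gives $F_i=\sqrt{c_i}\,\Gamma$. This proves the remaining claims. ∎

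When $d\le3$, we use that $H^1\subset L^6$ and that the embedding $H^1\subset L^4$ is compact.

**Lemma 4 (elliptic estimates).** *Let $d\le3$. Let $f\in L^2$, and let $W\in H^1_D$ satisfy $\int\nabla W\cdot\nabla\zeta=\int f\zeta$ for all $\zeta\in H^1_D$. Then, for all $u\in H^1$,*
$$\|W\|_\infty^2\le C\|f\|_2\|\nabla W\|_2\le C\|f\|_2^2,\qquad \int u^2|\nabla W|^2\le C\|W\|_\infty\|f\|_2\|u\|_{H^1}^2.\tag{6}$$
*Every configuration satisfies*
$$\|V\|_1\le C(1+\|c\|_1),\quad \|V\|_\infty\le C(1+\|c\|_2),\quad \int u^2|\nabla V|^2\le C(1+\|c\|_2)^2\|u\|_{H^1}^2.\tag{7}$$

*Proof.* Let $a(t)=|\{W>t\}|$ for $t>0$. Testing with $(W-t)_+$ gives $a(t+h)\le(C\|f\|_2/h)^6a(t)^2$. Stampacchia's iteration then yields
$$\operatorname{ess\,sup}W\le t+C\|f\|_2\,a(t)^{1/6}\le t+C\|f\|_2\|\nabla W\|_2/t .$$
Optimizing in $t$, and doing the same for $-W$, proves the first estimate.

For bounded $u$, testing with $Wu^2$ gives
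$$\int u^2|\nabla W|^2\le2\|W\|_\infty\|f\|_2\|u\|_4^2+4\|W\|_\infty^2\|\nabla u\|_2^2 .$$
Truncation extends this to all $u\in H^1$, and (6) follows.

For (7), let $V_h\in\bar V+H^1_D$ solve (1) with zero right side. Then $|V_h|\le\|\bar V\|_\infty$. For the first bound, test (1) with the function $W$ associated with $f=\operatorname{sign}(V-V_h)$. For the second, apply (6) to $V-V_h$. For the third, test (1) with $(V-\bar V)u^2$ as above. ∎

## 3. The dissipation controls a subcritical norm

Expanding the squares in $I$ and integrating by parts produces a boundary integral of $D$ against the normal derivative of $V$. This uncontrolled term is the obstruction described in [JJZ, J]. We avoid it by working with a function that equals $V$ at low density and behaves like the electrochemical potential at high density. The transition density is doubled at each step of a De Giorgi iteration.

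**Proposition 5.** *Let $d\le3$, $1\le k\le\infty$ and $R\ge1$. Let $(c,V)$ be a state, with $c\in H^1$ if $k<\infty$. If $\|c\|_1+I^k\le R$, then*
$$|\{c_i>s\}|\le e^{CR}s^{-3}\qquad\text{for all }s>0\text{ and all }i.$$
*If $k=\infty$, then also $\|V\|_\infty\le CR$. The constant does not depend on $\varepsilon$.*

*Proof.* Let $(P,U)$ be either $(\max(p,D),V)$ or $(n,-V)$, and put $F=\nabla P+T_k(P)\nabla U$. Almost everywhere, $P$ is one of the densities and $F$ is its flux. Together with (1), this gives, in both cases,
$$\int\frac{|F|^2}{T_k(P)}\le R,\qquad \int\nabla U\cdot\nabla\zeta\le C\int(1+P)\zeta\quad\text{for }0\le\zeta\in H^1_D\cap L^\infty.\tag{8}$$

*Step 1: a level-set inequality.* For finite $K$ with $1\le K\le k$, define
$$\chi_K(r)=\min\{1,(2-r/K)_+\},\qquad \theta_K(r)=\int_0^r\frac{1-\chi_K(\sigma)}{T_k(\sigma)}\,d\sigma,$$
$$w_K=U+\theta_K(P),\qquad a_K(t)=|\{w_K>t\}| .$$
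Then $w_K\in H^1$, $w_K\ge U$, and $w_K$ is nonincreasing in $K$. With $\chi=\chi_K(P)$,
$$\nabla w_K=\chi\nabla U+(1-\chi)\frac F{T_k(P)}.\tag{9}$$

Let $t\ge\|\bar V\|_\infty+1$ and $h>0$, and put $\phi=\min\{(w_K-t)_+,h\}$. Where $\chi>0$ we have $P<2K$, and hence $\theta_K(P)\le1$. Therefore
$$0\le\chi\phi\le(U-\|\bar V\|_\infty)_+ .$$
So $\chi\phi\in H^1_D\cap L^\infty$, although $D$ satisfies no Dirichlet condition.

Take $\zeta=\chi\phi$ in (8). The right side is at most $CKh\,a_K(t)$. The left side has two terms. Since $T_k(P)\ge K$ where $\chi<1$, identity (9) gives
$$\int\chi\nabla U\cdot\nabla\phi=\|\nabla\phi\|_2^2-\int(1-\chi)\frac{F\cdot\nabla\phi}{T_k(P)}\ge\frac12\|\nabla\phi\|_2^2-\frac R{2K}.$$
Completing the square in the other term gives
$$\int\phi\,\nabla\chi\cdot\nabla U=\frac1K\int_{\{K<P<2K\}}\phi\,\big(T_k(P)|\nabla U|^2-F\cdot\nabla U\big)\ge-\frac{hR}{4K}.$$
Thus $\|\nabla\phi\|_2^2\le C(1+h)\big(R/K+Ka_K(t)\big)$.

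Put $a_*=|\Omega|/2$. If $a_K(t)\le a_*$, then $\phi$ vanishes on half of $\Omega$, so $\|\phi\|_6\le C\|\nabla\phi\|_2$. In that case
$$a_K(t+h)\le C_0\,(h^{-3}+h^{-6})\Big(\frac RK+Ka_K(t)\Big)^3.\tag{10}$$

*Step 2: iteration.* We have $w_1\le|V|+P$. By (7) and Chebyshev's inequality, there is $t_0$ with $\|\bar V\|_\infty+1\le t_0\le CR$ and $a_1(t_0)\le a_*$ for both choices of $(P,U)$. Set
$$K_j=2^j,\qquad h_j=LR\,2^{-j/6},\qquad t_{j+1}=t_j+h_j,$$
where $L\ge1$ is a constant to be chosen.

We claim that $a_{K_j}(t_j)\le a_*4^{-j}$ whenever $K_j\le k$. Suppose this holds for $j$ and that $K_{j+1}\le k$. Since $h_j^{-3}+h_j^{-6}\le2(LR)^{-3}2^j$, inequality (10) gives
$$a_{K_{j+1}}(t_{j+1})\le a_{K_j}(t_j+h_j)\le2C_0L^{-3}(1+a_*)^3\,4^{-j}\le a_*4^{-j-1}$$
for $L$ large enough. This proves the claim.

The levels $t_j$ increase to a limit $t_\infty\le CR$. If $k=\infty$, the claim gives $U\le t_\infty$ a.e. for both choices of $U$. Hence $\|V\|_\infty\le CR$.

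*Step 3: the densities.* For every finite $K\in[1,k]$, monotonicity gives $a_K(t_\infty)\le a_*\min(1,4K^{-2})$. By (10),
$$a_K(t_\infty+h)\le CR^3(hK)^{-3}\qquad\text{for }h\ge1 .$$
Let $w_K'$ be the function built from the other choice of $(P,U)$. Then $-U\le w_K'$, so $\theta_K(P)\le w_K+w_K'$. Consequently
$$|\{\theta_K(P)>2t_\infty+2h\}|\le CR^3(hK)^{-3}\qquad\text{for }h\ge1.\tag{11}$$

Put $B=2e^{2t_\infty+2}$ and let $s\ge1$.

- If $s\le k$, take $K=s$ and $h=1$, and use $\theta_K(r)\ge\log(r/2K)$.
- If $s>k$, take $K=k$ and $h=s/k$, and use $\theta_k(r)\ge r/k-2$.

In both cases $\{P>Bs\}$ is contained in the set in (11), and $hK=s$. So $|\{P>Bs\}|\le CR^3s^{-3}$. For $s<1$ this bound is trivial. Since $B\le e^{CR}$, the proposition follows. ∎

## 4. The power supplied by the applied voltage

In this section $d$ is arbitrary and $k=\infty$. Write $I_{12}=I_1+I_2$ and $|G|^2=|G_1|^2+|G_2|^2$.

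**Proposition 6.** *Every state with $\int D=m$ and $I<\infty$ satisfies $\|c\|_1\le C(1+I)$.*

*There is $\beta_0=\beta_0(\Omega,\Gamma_D)>0$ for which the following holds. Under (A5), there are Lipschitz functions $\tilde b_1,\tilde b_2$, with $\tilde b_i=b_i$ on $\Gamma_D$ and $|\tilde b_i|\le|b_i|$, such that all these states satisfy*
$$\sum_{i=1,2}\int|F_i||\nabla\tilde b_i|\le\tfrac12I_{12}+C.\tag{12}$$
*If $\beta\le\beta_0$, one can take $\tilde b_i=b_i$ and replace $C$ by $C\beta^2$.*

*Proof. Step 1: approximate neutrality.* Let $K\ge K_0:=1+\max_i\|\bar c_i\|_\infty$, and put $n_K=\max(n,K)$ and $p_K=\max(p,K)$. Consider
$$\zeta=\frac{n_K-p_K}{n_K+p_K}=\tanh\Big(\frac12\log\frac{n_K}{p_K}\Big)\in H^1_D .$$
Its gradient is
$$\nabla\zeta=\frac{1-\zeta^2}2\Big[\mathbf 1_{\{n>K\}}\Big(\nabla V+\frac{G_1}{\sqrt n}\Big)+\mathbf 1_{\{p>K\}}\Big(\nabla V-\frac{G_2}{\sqrt p}\Big)\Big].$$
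Hence $\nabla V\cdot\nabla\zeta\ge-|G|^2/(8K)$, and (1) gives
$$\int(n-p)\zeta\le m+\|A\|_1+\frac{\lambda^2I_{12}}{8K}.$$
Now $(n-p)\zeta\ge(\sqrt{n_K}-\sqrt{p_K})^2$ and $|\sqrt n-\sqrt p|\le|\sqrt{n_K}-\sqrt{p_K}|+\sqrt K$. Therefore
$$\int(\sqrt n-\sqrt p)^2\le CK+\frac{\lambda^2I_{12}}{4K}.\tag{13}$$

*Step 2: a Hardy inequality.* Let $v\in W^{1,1}$ have zero trace on $\Gamma_D$. Write $d_D=\operatorname{dist}(\cdot,\Gamma_D)$. We claim that
$$\int|v|\rho^{-2}\le C_H\int|\nabla v|\rho^{-1}\tag{14}$$
in two cases:

1. $\rho\equiv\eta=1$. This is Poincaré's inequality.
2. $\Gamma_D$ is thick and $\rho=\max(d_D,\eta)$. Here $C_H$ does not depend on $\eta>0$.

In the second case, let $x\in\Gamma_D$ and $r\le r_0(\Omega)$. A Lipschitz chart provides a set $O$, uniformly bi-Lipschitz to a cube of side $r$, with $\Omega\cap B_{2r}(x)\subset O\subset\Omega\cap B_{Lr}(x)$ and $L=L(\Omega)$. Let $v_O$ be the mean of $v$ on $O$. The Poincaré and trace inequalities give
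$$r^{-1}\int_O|v-v_O|+\int_{\partial O}|v-v_O|\le C\int_O|\nabla v| .$$
By thickness, the boundary integral is at least $\theta r^{d-1}|v_O|$. So $\int_O|v|\le Cr\int_O|\nabla v|$. Summing over a maximal $r$-separated subset of $\Gamma_D$ gives
$$\int_{\{d_D<r\}}|v|\le Cr\int_{\{d_D<Lr\}}|\nabla v| .$$
After enlarging $L$, this also holds for $r>r_0$, by the first case. Multiplying by $r^{-3}$ and integrating over $r>\eta$ proves (14).

*Step 3: a weighted mass bound.* For $0<\delta\le1$ let $\sigma_\delta=\sqrt{(n+\delta)(p+\delta)}$. Then
$$2\nabla\log\sigma_\delta=\frac{\sqrt n\,G_1}{n+\delta}+\frac{\sqrt p\,G_2}{p+\delta}+\Big(\frac\delta{p+\delta}-\frac\delta{n+\delta}\Big)\nabla V ,$$
so
$$2|\nabla\sigma_\delta|\le\sqrt{n+p+2\delta}\,\big(|G|+\sqrt\delta\,|\nabla V|\big)\in L^1 .$$
Thus (14) applies to $v=(\sigma_\delta-K_0)_+$.

Let $Y=\int(n+p)\rho^{-2}$. Let $\delta\to0$ and use $n+p=2\sqrt{np}+(\sqrt n-\sqrt p)^2$. This gives
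$$Y\le\eta^{-2}\Big(2K_0|\Omega|+\int(\sqrt n-\sqrt p)^2\Big)+C_H\sqrt{YI_{12}} .$$
Choosing $K=\max(K_0,\lambda^2\eta^{-2})$ in (13), we obtain
$$Y\le(1+C_H^2)I_{12}+C_\eta .$$
The coefficient of $I_{12}$ does not depend on $\eta$. The case $\rho\equiv1$ proves the mass bound.

*Step 4: choice of $\tilde b_i$.* If $|\nabla\tilde b_i|\le\alpha/\rho$, the left side of (12) is at most $\frac14I_{12}+\alpha^2Y$. So (12) holds, with constant $\alpha^2C_\eta$, provided $4\alpha^2(1+C_H^2)\le1$.

With $\rho\equiv1$, $\tilde b_i=b_i$ and $\alpha=\beta$, this condition defines $\beta_0$.

For thick contacts we use the logarithmic cutoff that E. Hopf introduced for the Navier–Stokes equations. Take
$$\eta=\delta e^{-1/\delta},\qquad \tilde b_i=b_i\,\big(1-\delta\log(\rho/\eta)\big)_+ .$$
This function vanishes where $\rho\ge\delta$, so $|\nabla\tilde b_i|\le(\|b_i\|_\infty+\beta)\delta/\rho$. A small $\delta$ completes the proof. ∎

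Propositions 5 and 6 together show that, for $d\le3$ and states with $\int D=m$,
$$I\le R\quad\Longrightarrow\quad\|c\|_2+\|V\|_\infty+H\le C_R.\tag{15}$$

## 5. Strong solutions

In this section $d\le3$. Since we assume no higher integrability of $\nabla V$, we freeze the potential at one time and treat its increment as a perturbation.

We use the standard chain rule (cf. [AltL]). Let $\Psi(x,r)$ be convex and $C^1$ in $r$, with at most quadratic growth. Suppose that $v\in C(J;L^2)$, $\partial_tv\in L^2(J;X_i')$ and $\partial_r\Psi(\cdot,v)\in L^2(J;X_i)$. Then
$$\frac d{dt}\int\Psi(x,v)=\langle\partial_tv,\partial_r\Psi(\cdot,v)\rangle .$$
This follows by applying the two convexity inequalities to difference quotients in time.

Consider a strong solution of any $k$-system on $J$ with
$$\sup_J\|c\|_2^2+\int_J\|F^k\|_2^2\le N.\tag{16}$$
Let $W=V(t)-V(t')$ with $t,t'\in J$. Using $W$ as a test function in (1) and (2) gives $\|\nabla W\|_2\le C_N|t-t'|^{1/2}$. By (6),
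$$\|W\|_\infty\le C_N|t-t'|^{1/4},\qquad\int u^2|\nabla W|^2\le C_N|t-t'|^{1/4}\|u\|_{H^1}^2.\tag{17}$$

Let $k_0=\max_i\max\{\|\bar c_i\|_\infty,\|e^{b_i}\|_\infty\}\ge1$.

**Lemma 7 (local bound).** *For each $R$ there is $\tau\in(0,1]$ with the following property. If $k_0\le k<\infty$, every strong solution of the $k$-system on $J=[s,s+\tau]$ with $\|c(s)\|_2\le R+1$ satisfies*
$$\sup_J\|c\|_2^2+\int_J\big(\|c\|_{H^1}^2+\|F^k\|_2^2\big)\le C_R .$$

We denote this time by $\tau(R)$.

*Proof.* By (7), $M:=\|V(s)\|_\infty\le C_R$. Define
$$\mathcal U(r,v)=\ell_k^{-1}(\ell_k(r)+v),\qquad\mathcal U(0,v)=0 .$$
Then $\partial_v\mathcal U=T_k(\mathcal U)\le\min(k,\mathcal U)$ and $\partial_r\mathcal U=T_k(\mathcal U)/T_k(r)$. So for $|v|\le M$, both $\mathcal U/r$ and $\partial_r\mathcal U$ lie in $[e^{-M},e^M]$.

Put
$$u_i=\mathcal U(c_i,z_iV(s)),\qquad a_i=1/\partial_r\mathcal U(c_i,z_iV(s)),\qquad W=V-V(s).$$
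Then $u_i-e^{b_i}\in L^2(J;X_i)$, and
$$F_i^k=a_i\big(\nabla u_i+z_iT_k(u_i)\nabla W\big).\tag{18}$$

Test the $i$th equation with $u_i-e^{b_i}$. The corresponding convex function is
$$\Psi_i(x,r)=\int_0^r\big(\mathcal U(\sigma,z_iV(s))-e^{b_i}\big)\,d\sigma ,$$
which lies between $r^2/C_R-C_R$ and $C_Rr^2$. By (18) and Young's inequality,
$$\varepsilon_i\frac d{dt}\int\Psi_i(x,c_i)+\frac{e^{-M}}2\|\nabla u_i\|_2^2\le C_R\Big(1+\int u_i^2|\nabla W|^2\Big).$$
So the continuous function $Z(t)=\sup_{[s,t]}\|c\|_2^2+\int_s^t\|u\|_{H^1}^2$ satisfies
$$Z(t)\le Z_0\Big(1+(t-s)Z(t)+\int_s^t\!\!\int|u|^2|\nabla W|^2\Big),$$
where $Z_0\ge(R+1)^2$ is a constant of type $C_R$.

Suppose that $Z(t)\le4Z_0$. Then (6) and (18) give (16) on $[s,t]$ with $N=C_R$. By (17), $Z(t)\le Z_0(1+C_R\tau^{1/4})$, which is at most $2Z_0$ for small $\tau$. By continuity, $Z\le2Z_0$ on $J$.

Finally, $\nabla c_i=F_i^k-z_iT_k(c_i)\nabla V$. This is bounded in $L^2(\Omega\times J)$ by (7), because $T_k(c_i)\le e^Mu_i$. ∎

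For $k=\infty$, formula (18) holds with $u_i=c_ie^{z_iV(s)}$ and the time-independent weight $a_i=e^{-z_iV(s)}$. By (7), we again have $u_i-e^{b_i}\in L^2(J;X_i)$.

**Lemma 8 (boundedness and uniqueness).** *Let $k=\infty$ and $J=[s,s+\tau]$ with $\tau\le1$. A strong solution with (16) satisfies*
$$\|c(t)\|_\infty\le C_N\min\big\{(t-s)^{-3/4},\,1+\|c(s)\|_\infty\big\}.$$
*Strong solutions are determined by their initial values.*

*Proof. Step 1: one step of the iteration.* Fix $i$ and put
$$v=c_ie^{z_iV},\qquad Y_q(t)=1+\int(v(t)-k_0)_+^q .$$
We claim that there is $\gamma=\gamma_N\in(0,1]$ such that
$$\sup_{[t_0,t_0+h]}Y_q+\int_{t_0}^{t_0+h}Y_{3q}^{1/3}\le C_NY_q(t_0)\tag{19}$$
whenever $q\ge2$, $h\le\gamma q^{-8}$ and $[t_0,t_0+h]\subset J$. The constant does not depend on $q$.

Use (18) with the potential frozen at $t_0$, and let $w=(u_i-k_0)_+$. For $L\ge1$, let $\Phi(r)=r^{q/2}$ on $[0,L]$, continued affinely as a $C^1$ function. Put $f=\Phi(w)$. Then
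$$2\Phi'^2\le(\Phi^2)''\le4\Phi'^2,\qquad (w+k_0)\Phi'(w)\le k_0q(1+f).$$
Testing with $(\Phi^2)'(w)\in X_i$ and using (17) gives
$$\varepsilon_i\frac d{dt}\int a_if^2+\int a_i|\nabla f|^2\le C_Nq^2\int(1+f)^2|\nabla W|^2\le C_N\gamma^{1/4}\|1+f\|_{H^1}^2 .$$
For small $\gamma$, the gradient term on the right is absorbed. Gronwall's lemma, Sobolev's inequality and the limit $L\to\infty$ give (19) with $w$ in place of $(v-k_0)_+$.

To return to $v$, note that $v=u_ie^{z_iW}$ and $\|W\|_\infty\le C_Nq^{-2}$. Hence $(v-k_0)_+\le(1+C_Nq^{-2})\max(1,w)$. Raising this to a power at most $3q$ costs only a factor $C_N$. This proves (19).

*Step 2: iteration.* Let $h\le\gamma(3q)^{-8}$ and $[t-h,t]\subset J$. By (19), some $t_1\in[t-h,t]$ has $Y_{3q}(t_1)^{1/3}\le C_Nh^{-1}Y_q(t-h)$. Applying (19) from $t_1$ with exponent $3q$ gives
$$Y_{3q}(t)^{1/(3q)}\le(C_N/h)^{1/q}\,Y_q(t-h)^{1/q}.$$
Iterate with $q_j=2\cdot3^j$ and $h_j=\delta\gamma q_{j+1}^{-8}$, where $0<\delta\le1$. We have $\sum h_j\le\delta$, $\sum1/q_j=3/4$ and $\sum j/q_j<\infty$. Therefore $\|v(t)\|_\infty\le C_N\delta^{-3/4}$ for $t\ge s+\delta$.

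If $c(s)$ is bounded, take $\delta=1$ and take suprema over all of $J$. For $t\le s+h_j$, use the bound $Y_{q_{j+1}}(t)\le C_NY_{q_{j+1}}(s)$ from (19). This gives the second estimate.

*Step 3: uniqueness.* Let $c,c'$ be strong solutions with $c(s)=c'(s)$. Freeze the potential at $s$, and put $w_i=u_i-u_i'$ and $\varphi=V-V'$. Then
$$c_i-c_i'=a_iw_i,\qquad F_i-F_i'=a_i\big(\nabla w_i+z_iw_i\nabla W+z_iu_i'\nabla\varphi\big).\tag{20}$$
Test with $w_i$ and use (6) and (17):
$$\frac d{dt}\sum_i\varepsilon_i\int a_iw_i^2+\sum_i\int a_i|\nabla w_i|^2\le C_N(t-s)^{1/4}\|w\|_{H^1}^2+C_N\|u'\|_{H^1}^2\|w\|_2^2 .$$
Since $\|u'\|_{H^1}^2$ is integrable in time, Gronwall's lemma gives $w=0$ for a short time depending only on $N$. Repeating the argument proves uniqueness. ∎

## 6. Construction of the solution

### 6.1 Proof of Theorem 2(a)

We use [JJZ, Lemma 2.1]: under (A1)–(A4), for finite $k$ and any $T$, the $k$-system has a nonnegative solution on $[0,T]$ with $c_i-\bar c_i\in L^2(0,T;X_i)$ and $\partial_tc_i\in L^2(0,T;X_i')$. This solution is strong in our sense. By concatenation we obtain solutions $(c^k,V^k)$ on $[0,\infty)$ for all integers $k\ge k_0$.

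Let $\ell_{k,\delta}(r)=\int_1^r(T_k+\delta)^{-1}$. Divide the $i$th equation by $\varepsilon_i$, test it with
$$\ell_{k,\delta}(c^k_i)-\ell_{k,\delta}(\bar c_i)+z_i(V^k-\bar V),$$
and sum over $i$. By (1), the term $\sum_i z_i\langle\partial_tc^k_i,V^k-\bar V\rangle$ is the derivative of the electric energy. Moreover,
$$F_i^k\cdot\nabla\big(\ell_{k,\delta}(c^k_i)+z_iV^k\big)=\frac{|F_i^k|^2}{T_k(c^k_i)+\delta}+\frac{z_i\delta\,F_i^k\cdot\nabla V^k}{T_k(c^k_i)+\delta}.$$
As $\delta\to0$, the first term converges monotonically. The second tends to zero in $L^1$ by dominated convergence, since $F_i^k=0$ a.e. on $\{c^k_i=0\}$. Hence (3) holds with equality for $H^k,I^k,F^k$ and all $s<t$.

We have $\int F_i^k\cdot\nabla b_i\le\frac12I_i^k+\frac12\beta^2\|c_i^k\|_1$. By (4) and Gronwall's lemma, $\sup_{[0,T]}H^k+\int_0^TI^k$ is bounded independently of $k$, for each $T$.

Apply Lemma 3(b) for all $i$, diagonally in $T$. Since (1) determines the potential, also $V^k(t)\rightharpoonup V(t)$ in $H^1$ for every $t$. The limit is a global weak solution. By lower semicontinuity, (3) holds for all $t\ge s$ whenever $H^k(s)\to H(s)$ along some subsequence. This is the case for $s=0$.

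Now assume (A5), and put
$$\tilde H=H+\sum_{i=1,2}\int(b_i-\tilde b_i)c_i .$$
The entropy is superlinear, so $\frac12H-C\le\tilde H\le\frac32H+C$. Combine (3) with (2) for $\phi=b_i-\tilde b_i$, and use (12). With $\nu=\frac12\min(1,1/\varepsilon)$, we obtain
$$\tilde H(t)+\nu\int_s^tI\le\tilde H(s)+C(t-s)\tag{21}$$
whenever (3) holds. Taking $s=0$ completes the proof. ∎

### 6.2 Proof of Theorem 1(a)

Let $d\le3$. Let $\mathcal G$ consist of $0$ and of all times $s$ at which $c(s)$ is a state, every $c^k(s)$ is a state in $H^1$, and $\liminf_kI^k(s)<\infty$. By Fatou's lemma, $\mathcal G$ has full measure.

Let $0<s\in\mathcal G$, and take a subsequence along which $I^k(s)$ is bounded. By Lemma 3(a), $c^k(s)\to c(s)$ in $L^1$. By Proposition 5, $c^k(s)$ is bounded in weak $L^3$. Hence $c^k(s)\to c(s)$ in $L^2$, and therefore $H^k(s)\to H(s)$.

Apply Lemma 7 along this subsequence, pass to the limit, and then apply Lemma 8. The same argument works at $s=0$. We obtain the following.

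**Restart property.** *Let $s\in\mathcal G$. Then (3) holds for all $t\ge s$, and so does (21) under (A5). If $\|c(s)\|_2\le R$, the solution is strong on $[s,s+\tau(R)]$, and on this interval*
$$\|c(t)\|_2\le C_R,\qquad \|c(t)\|_\infty\le C_R(t-s)^{-3/4}.\tag{22}$$

Put $\tau_s=\tau(\|c(s)\|_2)$ and
$$S=(0,\infty)\setminus\bigcup_{s\in\mathcal G}(s,s+\tau_s).$$
This set is closed, because $0\in\mathcal G$. The intervals $(s,s+\tau_s)$ with $s\in S\cap\mathcal G$ are pairwise disjoint. So $S\cap\mathcal G$ is countable, and $S$ is null. The other claims follow from the restart property and Lemma 8. ∎

We record one consequence.

**Continuation principle.** *Suppose that $\|c\|_2\le R$ on $[s,t)$. Then $t\notin S$, and $\|c(t)\|_\infty\le C_R\big(1+(t-s)^{-3/4}\big)$.*

Indeed, let $h=\min(t-s,\tau(R))$ and restart from a point of $\mathcal G\cap(t-h,t-h/2)$.

## 7. Long-time behaviour

**Lemma 9.** *Let $f\in L^1_{\rm loc}[0,\infty)$, and suppose that $y(t)\le y(s)+\int_s^tf$ for all $s\in\mathcal G$ and $t\ge s$. Suppose also that $f\le-\omega<0$ a.e. on $\{y>E\}$. Then*
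$$y(t)\le\max\{E,\ y(s)-\omega(t-s)\}\qquad\text{for all }s\in\mathcal G,\ t\ge s .$$

*Proof.* Let $\Sigma=\{r\in\mathcal G\cap[s,t]:y(r)\le E\}$. If $\Sigma$ is empty, then $f\le-\omega$ a.e. on $[s,t]$, and the claim follows. Otherwise let $r\in\Sigma$ tend to $r_*=\sup\Sigma$. This gives $y(t)\le E+\int_{r_*}^tf\le E$. ∎

### 7.1 Proof of Theorem 1(b) and (e)

By (15), there is a constant $E$ such that the integrand $f=C-\nu I$ from (21) is at most $-2$ a.e. on $\{\tilde H>E\}$. Lemma 9 gives
$$\tilde H(t)\le\max\{E,\ \tilde H(s)-2(t-s)\}\qquad(s\in\mathcal G,\ t\ge s).\tag{23}$$
Taking $s=0$ gives the bound on $H(t)$ in (b). Then (21) bounds $\int_t^{t+1}I$ for $t\in\mathcal G$, and by continuity for all $t$.

For (e), we use the two-dimensional inequality of [BHN] (see also [JJZ, JN]): for $1<q<\infty$ and $\delta>0$,
$$\|u\|_q^q\le\delta\|u\|_{H^1}^{q-1}\|u\log|u|\|_1+C_{\delta,q}\|u\|_1 .$$
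By (b), the $L\log L$ norms are bounded uniformly in time. Apply the inequality with $q=2r/(r-2)$ and with $q=2r/(r+2)$. The two exponents $1-1/q$ add up to $1$. So Hölder's inequality and Gröger's estimate give
$$\int|c|^2|\nabla V|^2\le\delta\|c\|_{H^1}^2+C_{\delta,H(0)} .$$
On the maximal initial interval on which the solution is strong, test with $c_i-\bar c_i$. Using the $L^1$ bound and Poincaré's inequality, we get
$$\frac d{dt}\sum_i\varepsilon_i\|c_i-\bar c_i\|_2^2+C^{-1}\|c\|_{H^1}^2\le C_{H(0)} .$$
Thus $\|c\|_2$ is bounded there, independently of time. The continuation principle proves (e). ∎

### 7.2 Proof of Theorem 1(c) and (d) for small vacancy mass

Assume (A5), and take all constants for the range $m\le1$. Let $s\in\mathcal G$ with $\|c(s)\|_2\le R$. We show that if $m$ is small in terms of $R$, the solution is strong on all compact subintervals of $[s,\infty)$, with $\|c\|_2\le C_R$.

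By (23), $\|c(t)\|_1\le C_R$ for all $t\ge s$. By (22), there is $R_1\ge1$, depending on $R$, with $\|c\|_2\le R_1$ on $[s,s+\tau(R)]$. Let $T\ge s+\tau(R)$ be the supremum of all $t$ such that the solution is strong on $[s,t]$ with $\|D\|_2\le2R_1$.

On $(s,T)$ we use the classical two-species monotonicity recalled in [JJZ, §1.1]. For $i=1,2$, let $w_i=(c_i-k_0)_+$, and let $\psi(r)=(r^2-k_0^2)_+$. Test the $i$th equation with $w_i$, and test (1) with $\psi(c_i)$, which is bounded by Lemma 8. This gives
$$\sum_{i=1,2}\Big(\frac\varepsilon2\frac d{dt}\|w_i\|_2^2+\|\nabla w_i\|_2^2\Big)=-\frac1{2\lambda^2}\int(p-n+D-A)\big(\psi(p)-\psi(n)\big).$$
Since $\psi$ is nondecreasing, the right side is at most
$$C\|D-A\|_2\big(\|n\|_4^2+\|p\|_4^2\big)\le\frac12\sum_{i=1,2}\|\nabla w_i\|_2^2+C_R .$$
Here we used the $L^1$ bound and the compact embedding $H^1\subset L^4$. Poincaré's inequality and Gronwall's lemma give $\|c\|_2\le C_R$ on $[s,T)$, with a constant independent of $T$.

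Suppose that $T<\infty$. By the continuation principle, the solution is strong beyond $T$, and $\|D(T)\|_\infty\le C_R$. Hence $\|D(T)\|_2^2\le C_Rm<1$ for small $m$. By continuity in $L^2$, this contradicts the definition of $T$. So $T=\infty$, and the continuation principle gives $\sup_{t\ge s+1}\|c(t)\|_\infty\le C_R$.

Taking $s=0$ proves (d) in this case. For (c), part (b) provides $s\in\mathcal G\cap[\,|H(0)|,|H(0)|+1]$ with $I(s)\le C$. By (15), $\|c(s)\|_2\le C$, so the threshold for $m$ is independent of the initial data. ∎

### 7.3 Proof of Theorem 1(c) and (d) for small bias

**Lemma 10.** *Let $(c,V)$ be a state with $\int D=m$ and $I\le1$. Put $b_i^*=b_i$ for $i=1,2$, and let $b_3^*$ be the constant with $\int e^{b_3^*-V}=m$. Put $c_i^*=e^{b_i^*-z_iV}$. Then, for a constant $C_1\ge1$,*
$$H-H_{\min}+\|c-c^*\|_2^2\le C_1(I+\beta^2).$$

*Proof.* By (15), $|V|\le C$, so $C^{-1}\le c_i^*\le C$. The function $f_i=\sqrt{c_i}\,e^{z_iV/2}$ has gradient $\frac12e^{z_iV/2}G_i$. We claim that
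$$\|f_i-e^{b_i^*/2}\|_{H^1}^2\le C(I+\beta^2).$$
For $i=1,2$ this is Poincaré's inequality in $H^1_D$. For $i=3$, the number $e^{b_3^*/2}$ is the $L^2$ norm of $f_3$ for the probability measure proportional to $e^{-V}dx$. It therefore differs from the mean of $f_3$ by at most $C\|\nabla f_3\|_2$, and the claim follows.

Since $H^1\subset L^4$ and $I+\beta^2\le C$, we obtain $\|c-c^*\|_2^2\le C(I+\beta^2)$.

Let $(c',V')$ be any configuration with vacancy mass $m$. By convexity and (1),
$$\frac{\lambda^2}2\|\nabla(V'-\bar V)\|_2^2\ge\frac{\lambda^2}2\|\nabla(V-\bar V)\|_2^2+\sum_iz_i\int(c_i'-c_i)(V-\bar V).$$
Put $j_i(r)=r\log(r/c_i^*)-r+c_i^*\ge0$. Since the vacancy masses agree,
$$H(c)-H(c')\le\sum_i\int\big(j_i(c_i)-j_i(c_i')\big)\le\sum_i\int\frac{(c_i-c_i^*)^2}{c_i^*}.$$
Taking the supremum over $c'$ completes the proof. ∎

**Regularity.** Let $\beta\le\beta_0$ and $y=H-H_{\min}\ge0$. By (3) and Proposition 6,
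$$y(t)\le y(s)+\int_s^t(C_2\beta^2-\nu I)\qquad(s\in\mathcal G,\ t\ge s).$$
Let $R_0$ be the bound on $\|c\|_2$ that (15) gives when $I\le1$. Fix $R\ge R_0$, put $\tau=\tau(R)$, and let $0<\delta\le\nu\tau/8$. Assume that
$$C_1\beta^2\le\frac\delta2,\qquad C_2\beta^2\le\omega:=\frac{\nu\delta}{4C_1}.\tag{24}$$

By Lemma 10, $I\ge\delta/(2C_1)$ a.e. on $\{y>\delta\}$. There the integrand above is at most $-\omega$. Put $T_0=(y(0)-\delta)_+/\omega$. Lemma 9 and the energy inequality give
$$y(t)\le\delta,\qquad\int_t^{t+1}I<\frac{2\delta}\nu\le\frac\tau4\qquad\text{for all }t\ge T_0.\tag{25}$$

Let $t\ge T_0+\tau$. By (25), there is $s\in\mathcal G\cap(t-\tau,t-\tau/2)$ with $I(s)\le1$, and hence $\|c(s)\|_2\le R$. The restart property gives $t\notin S$ and $\|c(t)\|_\infty\le C_R$. This bound does not depend on $\delta$.

The choice $R=R_0$ proves the regularity statement in (c). If $\|c^{\rm in}\|_2\le R$ and $y(0)\le\delta$, then $T_0=0$, and restarting from $0$ covers $[0,\tau)$. This proves (d).

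**Convergence.** Keep $R=R_0$. We will choose $\delta$ small, independently of the initial data; then (24) fixes $\beta_*$.

Let $c,c'$ be two solutions with vacancy mass $m$ that are strong, bounded by $C$, and satisfy (25) on $[T,\infty)$. The entropy is uniformly convex on bounded densities, and the midpoint of two configurations with vacancy mass $m$ has energy at least $H_{\min}$. So any two values of $c$ or $c'$ on $[T,\infty)$ have squared $L^2$ distance at most $C\delta$.

Choose $s\in\mathcal G\cap(T,T+1)$ with $I(s)\le C\delta\le1$. Use the frozen potential $V(s)$ to define $u$ and $u'$ for both solutions. Let $\alpha_i$ be the mean of the function $e^{b_i^*}$ from Lemma 10 at time $s$. Then $C^{-1}\le\alpha_i\le C$. By Lemma 10 and (24), $\|u'(t)-\alpha\|_2^2\le C\delta$ for $t\ge T$.

By (18) and the $L^\infty$ bound, $\|\nabla u'\|_2^2\le C(I'+\delta)$, where $I'$ is the dissipation of $c'$. Hence
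$$\int_t^{t+1}\|u'-\alpha\|_{H^1}^2\le C\delta\qquad(t\ge T).\tag{26}$$

In the notation of (20), put $\mu_i=w_i/\alpha_i+z_i\varphi\in X_i$ and
$$\mathcal E=\sum_i\int a_iw_i\mu_i=\sum_i\int\frac{a_iw_i^2}{\alpha_i}+\lambda^2\|\nabla\varphi\|_2^2 .$$
Since $\int a_3w_3=0$, Poincaré's inequalities give $\mathcal E\le C\|w\|_2\|\nabla\mu\|_2$. It follows that
$$\mathcal E+\|w\|_{H^1}^2\le C\|\nabla\mu\|_2^2 .$$
By (20),
$$F_i-F_i'=a_i\big(\alpha_i\nabla\mu_i+z_iw_i\nabla W+z_i(u_i'-\alpha_i)\nabla\varphi\big).$$
Test with $\mu_i/\varepsilon_i$, sum over $i$, and use (6):
$$\frac{d\mathcal E}{dt}+C^{-1}\|\nabla\mu\|_2^2\le C\delta\|w\|_{H^1}^2+C\|u'-\alpha\|_{H^1}^2\,\mathcal E .$$
For small $\delta$, the first term on the right is absorbed. Then (26) and Gronwall's lemma give
$$\|c(t)-c'(t)\|_2\le Ce^{-(t-T)/C}.\tag{27}$$

Apply (27) with $c'=c(\cdot+h)$ for every $h>0$. It shows that $c(t)$ converges exponentially in $L^2$ to a bounded function $c^\infty$. The potentials then converge in $H^1$.

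The time shifts $c(\cdot+j)$ are bounded in $L^2(0,1;H^1)$, because $\nabla c_i=F_i-z_ic_i\nabla V$. Passing to the limit in (2) shows that $c^\infty$ is a stationary strong solution. By (27), it is the same for all initial data with vacancy mass $m$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2(b)

Here $b_1$ and $b_2$ are constants. By (3), for $\varepsilon\le1$,
$$\sup_tH^\varepsilon+\int_0^\infty I_3^\varepsilon+\frac1\varepsilon\int_0^\infty(I_1^\varepsilon+I_2^\varepsilon)$$
is bounded independently of $\varepsilon$. Lemma 3(b) with $i=3$ gives limits $D^0$ and $V^0$, the convergence of $D^\varepsilon$ and $F_3^\varepsilon$, and the limit equation for $D^0$. Along a further subsequence, $I_1^\varepsilon(t)+I_2^\varepsilon(t)\to0$ for a.e. $t$.

*Identification of $n^0$ and $p^0$.* Fix such a time $t$ at which all the solutions are states. By Lemma 3(a), every subsequence has a further subsequence along which $V^\varepsilon(t)\rightharpoonup V$ in $H^1$ and, for $i=1,2$,
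$$c_i^\varepsilon(t)\to c_i\ \text{ in }L^1,\qquad \log(1+c_i^\varepsilon(t))\rightharpoonup\log(1+c_i)\ \text{ in }H^1 .$$
Passing to the limit in (5) gives $F_i=0$. So, for $\delta>0$,
$$\nabla\log(c_i+\delta)=-z_i\frac{c_i}{c_i+\delta}\nabla V .$$
The trace of $\log(c_i+\delta)$ on $\Gamma_D$ is $\log(\bar c_i+\delta)$. By Poincaré's inequality, these functions stay bounded in $H^1$ as $\delta\to0$. Hence $c_i>0$ a.e., and $\log c_i+z_iV$ is constant. The boundary values show that this constant is $b_i$.

Thus $V$ solves (1) with the integrable densities $(e^{b_1+V},e^{b_2-V},D^0(t))$. This problem has at most one solution: test the difference of two equations with the truncated difference of the solutions, and use the monotonicity of the exponentials.

So the whole sequence converges at time $t$. By dominated convergence, the limit potential agrees with $V^0$ for a.e. $t$, and $c^\varepsilon\to c^0$ in $L^1(Q_T)$ and $V^\varepsilon\to V^0$ in $L^2(Q_T)$.

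*Convergence of the gradients.* Test the difference of the Poisson equations with $V^\varepsilon-V^0$ truncated at $\pm1$:
$$\lambda^2\iint_{\{|V^\varepsilon-V^0|<1\}}|\nabla(V^\varepsilon-V^0)|^2\le\sum_i\|c_i^\varepsilon-c_i^0\|_{L^1(Q_T)}\to0 .$$
So the gradients converge in measure. They are bounded in $L^2(Q_T)$, and therefore converge in $L^r(Q_T)$ for $r<2$.

Finally, let $d\le3$. By Proposition 5, $c^\varepsilon(t)$ is bounded in $L^2$ along any subsequence with $I^\varepsilon(t)\le R$. The embedding $L^2\subset(H^1_D)'$ is compact, so for a.e. $t$,
$$\|V^\varepsilon(t)-V^0(t)\|_{H^1}\,\mathbf 1_{\{I^\varepsilon(t)\le R\}}\to0 .$$
The remaining times have measure $O(1/R)$, and the $H^1$ norms are uniformly bounded. This gives convergence in $L^2(0,T;H^1)$. ∎

## References

[Ab] E. Abdo, *Generalized logarithmic Sobolev inequalities on bounded domains and exponential decay to Boltzmann states for Nernst–Planck–Navier–Stokes systems*, arXiv:2610.24756.

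[AL] E. Abdo, F.-N. Lee, *Logarithmic Sobolev inequalities for bounded domains and applications to drift-diffusion equations*, arXiv:2402.18572.

[AltL] H. W. Alt, S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983).

[BFPR] D. Bothe, A. Fischer, M. Pierre, G. Rolland, *Global existence for diffusion-electromigration systems in space dimension three and higher*, Nonlinear Anal. 99 (2014); arXiv:1311.1652.

[BHN] P. Biler, W. Hebisch, T. Nadzieja, *The Debye system: existence and large time behavior of solutions*, Nonlinear Anal. 23 (1994).

[CIL1] P. Constantin, M. Ignatova, F.-N. Lee, *Nernst–Planck–Navier–Stokes systems near equilibrium*, arXiv:2008.10440.

[CIL2] P. Constantin, M. Ignatova, F.-N. Lee, *Nernst–Planck–Navier–Stokes systems far from equilibrium*, Arch. Ration. Mech. Anal. 240 (2021), 1147–1168.

[G] K. Gröger, *A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations*, Math. Ann. 283 (1989).

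[HJP] M. Herda, A. Jüngel, S. Portisch, *Charge transport systems with Fermi–Dirac statistics for memristors*, arXiv:2409.01196.

[J] A. Jüngel, *A review on drift-diffusion equations for memristors: mathematical and numerical analysis*, arXiv:2612.01205.

[JJZ] C. Jourdana, A. Jüngel, N. Zamponi, *Three-species drift-diffusion models for memristors*, Math. Models Methods Appl. Sci. 33 (2023), 2113–2156; arXiv:2204.03275.

[JN] A. Jüngel, T. T. Nguyen, *Time-uniform bounds and long-time asymptotics for a three-species drift-diffusion model for memristors*, arXiv:2611.32411.

[JV] A. Jüngel, M. Vetter, *Degenerate drift-diffusion systems for memristors*, SIAM J. Math. Anal. 56 (2024), 7780–7807.

[L] F.-N. Lee, *Global regularity for Nernst–Planck–Navier–Stokes systems with mixed boundary conditions*, arXiv:2106.01569.

[Le] J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934).

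[RS] R. Rossi, G. Savaré, *Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003).
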